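\documentclass[12pt]{amsart}

\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbf K}
\newcommand{\Kl}{\mathcal K}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\I}{[0,1]}
\newcommand{\eps}{\epsilon}
\newcommand{\emb}[2]{{}^{\mathbf #1}{\mathbf #2}}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem*{intuition}{Intuition}

\title{Counting copies and colors in the metric convex Ramsey property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaïchouh proved that the automorphism group of a metric Fraïssé limit is amenable exactly when every coloring is almost constant on some convex combination of copies. We show that logarithmically many copies always suffice, that this bound is optimal, and that boundedly many suffice if and only if the group is an extension of a compact group by an extremely amenable one. Without assuming amenability, we compute the optimal error and the optimal number of colors from the Furstenberg boundary.
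\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Kechris, Pestov and Todor\v{c}evi\'{c} \cite{KPT}, fixed point properties of automorphism groups have been read off from colorings of finite structures. Let $\Kl$ be a metric Fraïssé class, with limit $\K$, and let $G = \Aut(\K)$. Every Polish group arises in this way \cite{Me}. Melleray and Tsankov \cite{MT} showed that $G$ is \textit{extremely amenable} (it fixes a point in every compact space on which it acts continuously) if and only if, for all $\A$ and $\B$ in $\Kl$, every Lipschitz coloring of the copies of $\A$ in a large enough structure is almost constant on some copy of $\B$. Extending a theorem of Moore \cite{Mo}, Kaïchouh \cite{Ka} showed that $G$ is \textit{amenable} (it preserves a probability measure on every such space) if and only if the same holds with a convex combination of copies of $\B$. This is the \textit{metric convex Ramsey property}.

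Her theorem has since been strengthened in several ways. Schneider and Thom treated arbitrary topological groups \cite{ST1}, and proved that one convex combination serves all colorings at once \cite{ST2}. Rosendal \cite{Ro} extended the latter result to unbounded colorings, for groups with no nontrivial continuous homomorphism to $\mathbb R$. For classical structures and finite colorings, the error can be made zero \cite{Mo, KP}. These results leave two questions untouched: how many copies the convex combination needs, and what remains of the property when the group is not amenable.

Let $n(\A,\B,\eps)$ be the number of copies of $\B$ needed to achieve error $\eps$, and let $\emb{A}{B}$ be the set of embeddings of $\A$ into $\B$. The theorem of Melleray and Tsankov says when this number is always $1$, and Kaïchouh's says when it is always finite. We describe what happens in between. Call $G$ \textit{almost extremely amenable} if it has an extremely amenable closed normal subgroup with compact quotient. By a theorem of Zucker \cite{Z2}, these are the Polish groups whose universal minimal flow is distal.

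\begin{thm}\label{main}
Let $\Kl$ be a metric Fraïssé class and $G$ the automorphism group of its limit.
\begin{enumerate}
\item The group $G$ is amenable if and only if, for all $\A$, $\B$ and $\eps$,
$$n(\A,\B,\eps) \leqslant 1 + 8\eps^{-2}\log\left(2\lvert \emb{A}{B} \rvert\right).$$
In that case, the copies can be given equal weights.
\item The group $G$ is almost extremely amenable if and only if $\sup_\B n(\A,\B,\eps) < \infty$ for all $\A$ and $\eps$.
\item If $G$ is Roelcke precompact (for instance, if $\K$ is $\aleph_0$-categorical) and not almost extremely amenable, then there are $\A$ and $\eps, c > 0$ such that, for all large $m$, some $\B$ with at most $m$ points satisfies $n(\A,\B,\eps) \geqslant c \log m$.
\end{enumerate}
\end{thm}

The bound in $(1)$ comes from random sampling, as in \cite{Al, LY}. The substance of the theorem lies in $(2)$ and $(3)$. Since $\lvert \emb{A}{B} \rvert \leqslant \lvert B \rvert^{\lvert A \rvert}$, they give a dichotomy for amenable Roelcke precompact groups: the number of copies is either bounded or logarithmic. It is natural to expect this dichotomy for all amenable Polish groups, but it is false. We state this in terms of the group alone, writing $n_d(F,\eps)$ for the analogue of $n(\A,\B,\eps)$ for a finite subset $F$ of a metric group $(G,d)$.

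\begin{thm}\label{sharp}
\begin{enumerate}
\item Let $d$ be the $\{0,1\}$-valued metric on $\Z$. For $m$ large enough and $m^{-1/12} \leqslant \eps \leqslant 1/12$, one has $n_d(\{0,...,m-1\},\eps) \geqslant \frac{1}{1600}\eps^{-2}\log m$.
\item Let $\psi : \N \to \N$ tend to infinity. There is an abelian Polish group with a compatible invariant metric $d$ such that $\sup_F n_d(F,\eps) = \infty$ for some $\eps$, although for every $\eps$, one has $n_d(F,\eps) \leqslant \psi(\lvert F \rvert)$ whenever $\lvert F \rvert$ is large enough.
\end{enumerate}
\end{thm}

Thus the bound of theorem \ref{main} is optimal in both parameters, up to a constant factor.

For the second question, let $t(\A,\eps)$ be the number of colors that survive convex averaging, up to an error $\eps$. The structure $\A$ induces a pseudometric $\partial_\A$ on the Furstenberg boundary $\Pi$ of $G$. Both notions are defined below.

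\begin{thm}\label{degree}
For every metric Fraïssé class, every $\A$ in it and every $\eps \geqslant 0$, the number $t(\A,\eps)$ is the least number of sets of $\partial_\A$-diameter at most $\eps$ that cover $\Pi$. Moreover, the infimum of the errors with which the metric convex Ramsey property holds for $\A$ is the $\partial_\A$-diameter of $\Pi$.
\end{thm}

Kaïchouh's theorem is the case where $\Pi$ is a point. We also obtain a convex counterpart of Zucker's theorem \cite{Z1} on finite Ramsey degrees.

\begin{cor}\label{metrizable}
The Furstenberg boundary of $G$ is metrizable if and only if $t(\A,\eps)$ is finite for all $\A$ and all $\eps > 0$.
\end{cor}

\section{Copies and colors}

Our conventions are those of \cite{Ka}. In particular, languages are relational, $\K$ is complete and separable, and every embedding of a finite substructure into $\K$ is a uniform limit of restrictions of automorphisms. We view members of $\Kl$ as substructures of $\K$, and we always assume that $\A$ embeds in $\B$.

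The set $\emb{A}{C}$ carries the metric $\rho_\A(\alpha,\alpha') = \max_{a \in A} d(\alpha(a),\alpha'(a))$. A \textbf{coloring} is a $1$-Lipschitz map $\kappa : \emb{A}{C} \to \I$. We write $\langle S \rangle$ for the set of finitely supported probability measures on a set $S$. For $\nu = \sum_i \lambda_i \delta_{\beta_i}$ in $\langle \emb{B}{C} \rangle$ and $\alpha$ in $\emb{A}{B}$, we put $\kappa(\nu\alpha) = \sum_i \lambda_i \kappa(\beta_i \circ \alpha)$. We say that $\nu$ \textbf{$\eps$-stabilizes} $\kappa$ if $\lvert \kappa(\nu\alpha) - \kappa(\nu\alpha') \rvert < \eps$ for all $\alpha,\alpha'$ in $\emb{A}{B}$.

\begin{df}
\begin{itemize}
\item For $\eps > 0$, let $n(\A,\B,\eps)$ be the least $n$ for which there is $\C$ in $\Kl$ such that every coloring of $\emb{A}{C}$ is $\eps$-stabilized by a measure in $\langle \emb{B}{C} \rangle$ with at most $n$ atoms.
\item For $\eps \geqslant 0$, the \textbf{convex Ramsey degree} $t(\A,\eps)$ is the least $t$ with the following property. For all $\B$, $N$ and $\eta > 0$, there is $\C$ in $\Kl$ such that for all colorings $\kappa_1,...,\kappa_N$ of $\emb{A}{C}$, there are $\nu \in \langle \emb{B}{C} \rangle$ and a partition of $\emb{A}{B}$ into at most $t$ classes with $\lvert \kappa_j(\nu\alpha) - \kappa_j(\nu\alpha') \rvert < \eps + \eta$ for all $j$ and all $\alpha,\alpha'$ in a same class.
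\end{itemize}
Either number is $\infty$ if no integer works.
\end{df}

Since $\emb{B}{C}$ is finite, the metric convex Ramsey property says that $n(\A,\B,\eps)$ is always finite.

Now let $d$ be a continuous left-invariant pseudometric on $G$. Let $\Lambda_d$ be the set of $1$-Lipschitz maps $(G,d) \to \I$. It is convex and compact for pointwise convergence, and $G$ acts on it continuously by $(g \cdot f)(h) = f(g^{-1}h)$. For $\nu = \sum_i \lambda_i \delta_{g_i}$ in $\langle G \rangle$, put $f(\nu h) = \sum_i \lambda_i f(g_i h)$.

\begin{df}
For a finite subset $F$ of $G$, let $n_d(F,\eps)$ be the least $n$ such that for every $f \in \Lambda_d$, some $\nu \in \langle G \rangle$ with at most $n$ atoms satisfies $\lvert f(\nu h) - f(\nu h') \rvert < \eps$ for all $h,h'$ in $F$.
\end{df}

The pseudometrics $d_\A(g,h) = \rho_\A(g_{\restriction A}, h_{\restriction A})$ generate the left uniformity of $G$. The restriction map $(G,d_\A) \to \emb{A}{K}$ preserves distances and has dense image, so $\Lambda_{d_\A}$ is identified with the set of colorings of $\emb{A}{K}$. Note also that every coloring of $\emb{A}{C}$ extends to one of $\emb{A}{K}$. The next two lemmas follow arguments of \cite{Ka}, keeping track of the number of atoms.

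\begin{lem}\label{dictionary}
\begin{enumerate}
\item If $h(A) \subseteq B$ for all $h$ in $F$, then $n_{d_\A}(F,\eps) \leqslant n(\A,\B,\eps)$.
\item For all $\B$ and $\eta > 0$, there is a finite $F$ such that $n(\A,\B,\eps + 2\eta) \leqslant n_{d_\A}(F,\eps)$.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)$ Given $f$, stabilize the restriction to $\emb{A}{C}$ of the associated coloring. Then replace each atom by an automorphism that is close to it on $B$. This preserves the finitely many strict inequalities involved.

$(2)$ For $\alpha$ in $\emb{A}{B}$, pick $h_\alpha \in G$ within $\eta$ of $\alpha$ on $A$, and let $F$ consist of these elements. If $\nu \in \langle G \rangle$ works for $f$, $F$ and $\eps$, then its restriction to $B$ $(\eps + 2\eta)$-stabilizes the associated coloring. A given $\nu$ works for an open set of maps $f$, so by compactness, finitely many measures handle all of $\Lambda_{d_\A}$. Let $\C$ be the union of the sets $g(B)$, where $g$ ranges over their atoms.
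\end{proof}

\begin{lem}\label{approx}
Let $f : G \to \I$ and $s \in (0,1]$ be such that $\lvert f(g) - f(h) \rvert \leqslant \eta$ whenever $d(g,h) < s$. Then there is $f' \in \Lambda_d$ with $f - \eta \leqslant f'/s \leqslant f$.
\end{lem}

\begin{proof}
Take $f'(g) = \inf_h \left( s f(h) + d(g,h) \right)$.
\end{proof}

In particular, for every $d$ and $\eta > 0$, there are $\A$ and $s > 0$ such that
\begin{equation}\label{compare}
n_d(F,2\eta) \leqslant n_{d_\A}(F,s\eta) \quad \text{for all } F.
\end{equation}

\section{A metric on flows}

A \textbf{flow} is a nonempty compact Hausdorff space $X$ with a continuous action of $G$. We denote by $P(X)$ its space of Radon probability measures. A \textbf{$G$-map} is a continuous equivariant map. We use two classical flows (see \cite{Gl}).
\begin{itemize}
\item The \textbf{universal minimal flow} $M$ is minimal and admits a $G$-map into every flow. Every $G$-map $M \to M$ is a homeomorphism. We denote the group of these maps by $\Aut(M)$.
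\item The \textbf{Furstenberg boundary} $\Pi$ is minimal, and every orbit closure in $P(\Pi)$ contains all Dirac measures. It admits a $G$-map into every nonempty compact convex set on which $G$ acts continuously and affinely. The only $G$-map $\Pi \to P(\Pi)$ is $y \mapsto \delta_y$. The group $G$ is amenable if and only if $\Pi$ is a point.
\end{itemize}

The following pseudometric is the one studied in \cite{BMT} and \cite{Z2}.

\begin{df}
Let $L_d(X)$ be the set of continuous $\varphi : X \to \I$ such that $\lvert \varphi(gy) - \varphi(y) \rvert \leqslant d(g,1)$ for all $g \in G$ and $y \in X$. Put
$$\partial_d(y,y') = \sup_{\varphi \in L_d(X)} \lvert \varphi(y) - \varphi(y') \rvert,$$
and write $\partial_\A$ for $\partial_{d_\A}$.
\end{df}

Topological terms will always refer to the compact topology of $X$. The pseudometric $\partial_d$ is lower semicontinuous and invariant under automorphisms of $X$, and it satisfies $\partial_d(g^{-1}x,h^{-1}x) \leqslant d(g,h)$. The set $N_r(W) = \{ y : \exists w \in W, \ \partial_d(y,w) \leqslant r \}$ is closed whenever $W$ is.

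If $\partial_d$ is totally bounded, then it is continuous. Indeed, cover $X$ by finitely many closed balls of radius $r$. Removing those that miss a given point $y$ leaves a neighborhood of $y$ contained in $N_{2r}(\{y\})$.

The next lemma is a form of the injectivity of $C(\Pi)$ (compare \cite{KK}).

\begin{lem}\label{lift}
Let $X$ be $M$ or $\Pi$, let $x \in X$ and $f \in \Lambda_d$. There is $\theta \in L_d(X)$ with the following property. For all $\varphi \in C(X)$ and all reals $r$, $c$, if $\varphi(g^{-1}x) + r f(g) \leqslant c$ for all $g \in G$, then $\varphi + r\theta \leqslant c$ on $X$.
\end{lem}

\begin{proof}
If $X = \Pi$, take a $G$-map from $\Pi$ into the closed convex hull of the orbit of $(\delta_x,f)$ in $P(\Pi) \times \Lambda_d$. It has the form $y \mapsto (\delta_y, \pi(y))$. If $X = M$, take a $G$-map from $M$ into the orbit closure of $(x,f)$ in $M \times \Lambda_d$. After composing with an automorphism of $M$, it has the form $y \mapsto (y,\pi(y))$.

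In both cases, put $\theta(y) = \pi(y)(1)$. Since $\theta(gy) = \pi(y)(g^{-1})$, we have $\theta \in L_d(X)$. The hypothesis on $\varphi$ says that the continuous affine function $(\mu,f') \mapsto \mu(\varphi) + r f'(1)$ is at most $c$ on the orbit of $(\delta_x,f)$. So it is at most $c$ at every $(\delta_y,\pi(y))$.
\end{proof}

\begin{cor}\label{dense}
Let $X$ be $M$ or $\Pi$, and let $\mathcal D$ be an upward directed family of left-invariant pseudometrics generating the topology of $G$. Then $\bigcup_{d \in \mathcal D} L_d(X)$ spans a dense subspace of $C(X)$. In particular, the pseudometrics $\partial_d$, for $d \in \mathcal D$, separate the points of $X$.
\end{cor}

\begin{proof}
Let $\varphi : X \to \I$ be continuous and let $\eta > 0$. The map $g \mapsto \varphi(g^{-1}x)$ is left uniformly continuous. By lemma \ref{approx}, it is within $\eta$ of $f/s$ for some $d \in \mathcal D$, $f \in \Lambda_d$ and $s > 0$. By lemma \ref{lift}, $\varphi$ is within $\eta$ of $\theta/s$.
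\end{proof}

\section{Convex Ramsey degrees}

We first show that one measure makes all colorings as simple as they are on $\Pi$. When $G$ is amenable, this is the theorem of Schneider and Thom \cite{ST2}. As in their work, the uniformity comes from convexity.

\begin{prop}\label{uniform}
Let $x \in \Pi$, let $F \subseteq G$ be finite and let $\eta > 0$. There is $\nu \in \langle G \rangle$ such that for all $f \in \Lambda_d$ and all $h,h'$ in $F$,
$$\lvert f(\nu h) - f(\nu h') \rvert \leqslant \partial_d(h^{-1}x,h'^{-1}x) + \eta.$$
\end{prop}

\begin{proof}
Let $Z$ be the set of families $z = (w_p,u_p)_{p \in F^2}$, where $(w_p)$ is a probability vector and $u_p \in w_p\Lambda_d$. It is compact and convex. Put
$$\Phi(\nu,z) = \sum_{p = (h,h')} \left( u_p(\nu h) - u_p(\nu h') - w_p \partial_d(h^{-1}x,h'^{-1}x) \right).$$
This function is affine in each variable and continuous in $z$. By the minimax theorem \cite{Fa}, we therefore have $\inf_\nu \max_z \Phi = \max_z \inf_\nu \Phi$. It suffices to show that this value is at most $0$: the proposition then follows by letting $(w_p)$ be a Dirac mass.

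Fix $z$ and write $u_p = w_p f_p$. Let $\pi$ be a $G$-map from $\Pi$ into the closed convex hull of the orbit of $(f_p)_p$ in $\Lambda_d^{F^2}$. The functions $\varphi_p(y) = \pi(y)_p(1)$ are in $L_d(\Pi)$, and $\pi(x)_p(h) = \varphi_p(h^{-1}x)$. Since $\pi(x)$ is a pointwise limit of families $(f_p(\nu \,\cdot\,))_p$, we get
$$\inf_\nu \Phi(\nu,z) \leqslant \sum_{p = (h,h')} w_p \left( \varphi_p(h^{-1}x) - \varphi_p(h'^{-1}x) - \partial_d(h^{-1}x,h'^{-1}x) \right) \leqslant 0. \qedhere$$
\end{proof}

We will use McDiarmid's inequality \cite{Mc} several times. Suppose that a function of independent random variables changes by at most $c_i$ when the $i$-th variable alone is changed. Then it deviates from its mean by $\eta$ or more with probability at most $2\exp(-2\eta^2/\sum_i c_i^2)$.

\begin{prop}\label{both}
Let $\eps \geqslant 0$ and $t \geqslant 1$.
\begin{enumerate}
\item If $\Pi$ is a union of $t$ sets of $\partial_\A$-diameter at most $\eps$, then $t(\A,\eps) \leqslant t$. Moreover, $\nu$ can be taken to be the average of at most $1 + 8\eta^{-2}\log(2N\lvert \emb{A}{B} \rvert)$ embeddings, repetitions allowed.
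\item Otherwise, $t(\A,\eps) > t$. When $t = 1$, the defining property already fails for $N = 1$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $x$ in $\Pi$.

$(1)$ We may assume that the $t$ sets are disjoint. Given $\B$ and $\eta$, pick for each $\alpha \in \emb{A}{B}$ an element $h_\alpha \in G$ within $\eta/8$ of $\alpha$ on $A$. Partition $\emb{A}{B}$ according to the set that contains $h_\alpha^{-1}x$. Apply proposition \ref{uniform} to $d_\A$, the $h_\alpha$'s and $\eta/8$. Let $\nu_0$ be the restriction to $B$ of the resulting measure, and let $\C$ contain the ranges of its atoms. For every coloring $\kappa$ of $\emb{A}{C}$ and all $\alpha,\alpha'$ in a same class, we have
$$\lvert \kappa(\nu_0\alpha) - \kappa(\nu_0\alpha') \rvert < \eps + \eta/2.$$

Now let $\kappa_1,...,\kappa_N$ be colorings, put $m = \lvert \emb{A}{B} \rvert$, and let $n$ be the least integer greater than $8\eta^{-2}\log(2Nm)$. Let $\nu$ be the average of $n$ independent samples from $\nu_0$. For given $j$ and $\alpha$, the probability that $\lvert \kappa_j(\nu\alpha) - \kappa_j(\nu_0\alpha) \rvert \geqslant \eta/4$ is at most $2e^{-n\eta^2/8} < 1/(Nm)$. So some $\nu$ avoids all these events, and it is as desired.

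$(2)$ Join two points of $\Pi$ when their distance is greater than $\eps$. This graph has no proper coloring with $t$ colors. By the de Bruijn--Erd\H{o}s theorem, the same is true of some finite subgraph $(Y,E)$, which we take to be a single edge if $t = 1$. Choose $\eta > 0$ and, for each edge $e = \{y,y'\}$, a function $\varphi_e \in L_{d_\A}(\Pi)$ with $\lvert \varphi_e(y) - \varphi_e(y') \rvert > \eps + 4\eta$. Let $\kappa_e$ be the coloring of $\emb{A}{K}$ associated with $g \mapsto \varphi_e(g^{-1}x)$.

For $y \in Y$, the open set
$$O_y = \{ \mu \in P(\Pi) : \forall e \in E, \ \lvert \mu(\varphi_e) - \varphi_e(y) \rvert < \eta \}$$
contains $\delta_y$, so it meets every orbit. By compactness, there is a finite $F \subseteq G$ such that $P(\Pi) = \bigcup_{h \in F} hO_y$ for all $y \in Y$. Put $B = \bigcup_{h \in F} h(A)$.

Let $\nu = \sum_i \lambda_i \delta_{\beta_i}$ be any measure in $\langle \emb{B}{K} \rangle$. Pick $g_i \in G$ within $\eta/2$ of $\beta_i$ on $B$, and put $\mu = \sum_i \lambda_i \delta_{g_i^{-1}x}$. For $y \in Y$, take $h \in F$ with $h^{-1}\mu \in O_y$, and let $\alpha_y = h_{\restriction A}$. Since $(h^{-1}\mu)(\varphi_e) = \sum_i \lambda_i \varphi_e((g_ih)^{-1}x)$, we have $\lvert \kappa_e(\nu\alpha_y) - \varphi_e(y) \rvert < 3\eta/2$ for all $e$. Any partition of $\emb{A}{B}$ into $t$ classes puts $\alpha_y$ and $\alpha_{y'}$ together for some edge $e = \{y,y'\}$, and then $\lvert \kappa_e(\nu\alpha_y) - \kappa_e(\nu\alpha_{y'}) \rvert > \eps + \eta$. Hence no $\C$ works.
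\end{proof}

Theorem \ref{degree} follows at once; for its last assertion, take $t = N = 1$.

\begin{proof}[Proof of theorem \ref{main} $(1)$]
If $G$ is amenable, then $\Pi$ is a point, and proposition \ref{both} $(1)$ gives the bound. Conversely, if $n(\A,\B,\eps)$ is always finite, then every $\partial_\A$ vanishes on $\Pi$, by proposition \ref{both} $(2)$. By corollary \ref{dense}, $\Pi$ is a point.
\end{proof}

\begin{proof}[Proof of corollary \ref{metrizable}]
If all the degrees are finite, then each $\partial_\A$ is totally bounded, hence continuous. Let $A$ range over the finite subsets of a countable dense subset of $\K$. We obtain countably many continuous pseudometrics that separate points, so $\Pi$ is metrizable.

Conversely, suppose that $\partial_\A$ is not totally bounded, and put $L = L_{d_\A}(\Pi)$. We adapt an extraction from \cite{BMT}. Let $S_1 \subseteq \Pi$ be an infinite set whose points are at mutual distances greater than $4\delta > 0$. Given an infinite $S_j \subseteq S_1$, pick $y,y' \in S_j$ and $\varphi \in L$ with $\varphi(y') - \varphi(y) > 4\delta$, and let $c$ be the average of these two values. One of the functions $(\varphi - c)^+$ and $(c - \varphi)^+$ vanishes on an infinite set $S_{j+1} \subseteq S_j$. Call it $\theta_j$, and let $y_j \in \{y,y'\}$ satisfy $\theta_j(y_j) > 2\delta$. The functions
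$$\varphi_j = \left( \min(\delta, \theta_j - \delta, \delta - \theta_1, ..., \delta - \theta_{j-1}) \right)^+$$
belong to $L$, take values in $[0,\delta]$ and satisfy $\varphi_j(y_j) = \delta$. At most one of them is nonzero at any given point.

For a nonempty set $J$ of indices, apply lemma \ref{lift} to $f(g) = \sup_{j \in J} \varphi_j(g^{-1}x)$. We obtain a continuous function $\theta_J$ with $\varphi_j \leqslant \theta_J$ for $j \in J$, and $\varphi_j + \theta_J \leqslant \delta$ for $j \notin J$. Evaluating at the $y_j$'s shows that the $\theta_J$'s are at mutual distances at least $\delta$. So $C(\Pi)$ is not separable, and $\Pi$ is not metrizable.
\end{proof}

\section{A criterion for boundedly many copies}

We say that $d$ \textbf{needs boundedly many copies} if $\sup_F n_d(F,\eps) < \infty$ for every $\eps > 0$. By lemma \ref{dictionary} and inequality \eqref{compare}, theorem \ref{main} $(2)$ is a consequence of the following intrinsic statement.

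\begin{thm}\label{bounded}
Let $G$ be a Polish group. The following are equivalent.
\begin{enumerate}
\item The group $G$ is almost extremely amenable.
\item Every continuous left-invariant pseudometric on $G$ needs boundedly many copies.
\item Some compatible left-invariant metric on $G$ needs boundedly many copies.
\end{enumerate}
\end{thm}

We will recognize almost extremely amenable groups as follows.

\begin{lem}\label{recognize}
If $M$ is metrizable and $G$ acts on it equicontinuously, then $G$ is almost extremely amenable.
\end{lem}

\begin{proof}
By \cite[theorem 1.1]{BMT}, metrizability implies that $M$ is the completion of $G/H$, for the right uniformity, for some closed extremely amenable subgroup $H$ of $G$. The closure of the image of $G$ in the homeomorphism group of $M$ is a compact group. Acting on this compact group by translation, $H$ has a fixed point, so $H$ acts trivially on $M$. As $H$ is also the stabilizer of a point, it is the kernel of the action. Thus $G/H$ is a precompact Polish group, hence compact.
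\end{proof}

In the next two lemmas, $d$ is a compatible left-invariant metric and $\partial = \partial_d$. By corollary \ref{dense}, $\partial$ is a metric on $M$.

\begin{df}
An open subset $U$ of $M$ is \textbf{$n$-thick} if for all $y_1,...,y_n$ in $M$, there is $g \in G$ such that $gy_1,...,gy_n \in U$.
\end{df}

By compactness of $M^n$, the element $g$ can then be taken in a fixed finite set.

\begin{lem}\label{obstruction}
If there are two $n$-thick open sets $U$ and $U'$ with $\partial(U,U') \geqslant \delta > 0$, then $n_d(F,\delta) > n$ for some $F$.
\end{lem}

\begin{proof}
Fix $x \in M$ and put $f(g) = \partial(g^{-1}x,U)$, so that $f \in \Lambda_d$. Let $F$ be a finite set such that every $n$-tuple of $M$ is sent into $U$ by some $h^{-1}$, and into $U'$ by some $h'^{-1}$, with $h,h' \in F$. Given $\nu = \sum_{i=1}^n \lambda_i \delta_{g_i}$, apply this to the tuple $(g_i^{-1}x)$. We get $f(\nu h) = 0$ and $f(\nu h') \geqslant \delta$.
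\end{proof}

\begin{lem}\label{thick}
An open set $U$ is $n$-thick if and only if $a_1^{-1}U \cap ... \cap a_n^{-1}U \neq \emptyset$ for all $a_1,...,a_n$ in $\Aut(M)$. In particular:
\begin{enumerate}
\item nonempty open $\Aut(M)$-invariant sets are $n$-thick for all $n$;
\item if $U$ is $n$-thick and $T$ is closed and nowhere dense, then $U \setminus T$ is $n$-thick.
\end{enumerate}
\end{lem}

\begin{proof}
If $g$ sends $a_1x,...,a_nx$ into $U$, then $gx$ lies in the intersection. Conversely, given a tuple, take a $G$-map from $M$ into its orbit closure in $M^n$. The coordinates of this map are automorphisms of $M$, so its image meets the open set $U^n$. Hence so does the orbit of the tuple.
\end{proof}

\begin{intuition}
Suppose that balls are nowhere dense. A set that can capture $i$ points can be made to capture $i+1$ points by adding a tiny neighborhood of a finite set. Doing this $n$ times produces an $n$-thick set so small that the points far from it still form an $n$-thick set. The alternative, that small balls have interior, is the setting of the comeager orbit theorem of \cite{Z2}. There, we use the automorphisms of $M$ instead.
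\end{intuition}

\begin{proof}[Proof of theorem \ref{bounded}]
$(1) \Rightarrow (2)$] Let $H$ be an extremely amenable closed normal subgroup such that $Q = G/H$ is compact, and fix $d$ and $\eps$. The $H$-invariant elements of $\Lambda_d$ factor through $Q$. Since the quotient map is open, they form a uniformly equicontinuous family on $Q$. As $Q$ is compact, their right translates still form an equicontinuous family, which is thus precompact in $C(Q)$. So one finitely supported measure on $Q$ integrates all these translates to within $\eps/4$ of their Haar integrals. Lift it to $\nu \in \langle G \rangle$. Then $\lvert f_0(\nu h) - f_0(\nu h') \rvert \leqslant \eps/2$ for every $H$-invariant $f_0 \in \Lambda_d$ and all $h,h' \in G$.

Now let $f \in \Lambda_d$ and let $F$ be finite. The orbit closure of $f$ contains an $H$-invariant $f_0$. So there is $g \in G$ with $\lvert f(g\nu h) - f_0(\nu h) \rvert < \eps/4$ for all $h \in F$. The measure $g\nu$ works for $f$ and $F$, and its number of atoms depends on neither.

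$(2) \Rightarrow (3)$] This is clear.

$(3) \Rightarrow (1)$] Let $d$ be as in $(3)$. We proceed in three steps.

\textit{Step 1: for every $\delta > 0$, some closed ball of radius $\delta$ in $M$ has nonempty interior.}

Suppose not, and put $n = \sup_F n_d(F,\delta)$. We build closed sets $W_0,...,W_n$ such that
\begin{itemize}
\item the interior of $W_i$ is $i$-thick;
\item the open set $O_i = M \setminus N_\delta(W_i)$ is $n$-thick.
\end{itemize}
The interior of $W_n$ and the set $O_n$ will then contradict lemma \ref{obstruction}.

Start with $W_0 = \emptyset$, for which the first condition is vacuous. Given $W_i$, let $E \subseteq G$ be a nonempty finite set such that every $i$-tuple is sent into the interior of $W_i$ by some element of $E$. Fix $z \in M$. The set $N_\delta(Ez)$ is a finite union of closed nowhere dense balls, so $O_i \setminus N_\delta(Ez)$ is $n$-thick by lemma \ref{thick}.

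Let $W$ range over the closed neighborhoods of $Ez$. If $y \notin N_\delta(Ez)$, then the closed set $N_\delta(\{y\})$ misses $Ez$, hence misses some $W$. So the open sets $O_i \setminus N_\delta(W)$ form a directed family with union $O_i \setminus N_\delta(Ez)$. By compactness of $M^n$, one of them is $n$-thick. For such a $W$, put $W_{i+1} = W_i \cup W$. The second condition then holds.

To check the first, let $y_1,...,y_{i+1}$ be in $M$. By minimality, there is $g$ such that $gy_{i+1}$ is so close to $z$ that $Egy_{i+1}$ lies in the interior of $W$. Now choose $e \in E$ that sends $gy_1,...,gy_i$ into the interior of $W_i$. Then $eg$ sends all $i+1$ points into the interior of $W_{i+1}$.

\textit{Step 2: every nonempty open $\Aut(M)$-invariant set $O$ is dense.}

Suppose not. Let $W \subseteq O$ be closed with nonempty interior. By compactness and lower semicontinuity, $r = \partial(W, M \setminus O)$ is positive. The sets $\Aut(M) \cdot \operatorname{int} W$ and $M \setminus \overline O$ are nonempty, open and $\Aut(M)$-invariant, and their distance is at least $r$. By lemmas \ref{thick} and \ref{obstruction}, $\sup_F n_d(F,r) = \infty$, a contradiction.

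\textit{Step 3: $M$ is metrizable and equicontinuous.}

Let $\delta > 0$. By step 1, there is a nonempty open set $U$ of diameter at most $\delta$. Fix $z \in U$. Suppose that $k \in G$ satisfies $kz \in U$. The set $\{ y : \partial(ky,y) \leqslant \delta \}$ is closed and $\Aut(M)$-invariant, and it contains the nonempty open set $U \cap k^{-1}U$. By step 2, applied to its interior, it is all of $M$.

By minimality, there is a finite $E \subseteq G$ such that every point is sent into $U$ by some element of $E$. Given $g \in G$, choose $e \in E$ with $eg^{-1}z \in U$. Applying the above to $k = eg^{-1}$, we obtain
\begin{equation}\label{close}
\partial(ey,gy) \leqslant \delta \quad \text{for all } y \in M.
\end{equation}
In particular, the dense orbit $Gz$ is contained in the closed set $N_\delta(Ez)$. As $\delta$ is arbitrary, $\partial$ is totally bounded. So it is a continuous metric on the compact space $M$, and it induces the topology. Now \eqref{close} says that the image of $G$ is totally bounded for uniform convergence, so it is equicontinuous. Lemma \ref{recognize} completes the proof.
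\end{proof}

\section{Rates of growth}

Recall that $G$ is \textbf{Roelcke precompact} if for every neighborhood $V$ of the identity, there is a finite $F$ with $G = VFV$. The pigeonhole argument below is modeled on lower bounds for families of scrambling permutations (see \cite{Fu}).

\begin{proof}[Proof of theorem \ref{main} $(3)$]
Fix $x \in M$. We first claim that some function in $C(M)$ has an orbit that is not norm precompact. Otherwise, $M$ is equicontinuous, and each map $g \mapsto \varphi(g^{-1}x)$, for $\varphi \in C(M)$, is both left and right uniformly continuous. The bounded functions with this property form a separable space, because the Roelcke uniformity is metrizable and precompact. So $C(M)$ is separable and $M$ is metrizable, which contradicts lemma \ref{recognize}.

Functions with precompact orbit form a closed subspace of $C(M)$. By corollary \ref{dense}, there are therefore $\A_0$ and $\varphi \in L_{d_{\A_0}}(M)$ such that the orbit of $\varphi$ is not precompact. Let $\Omega$ be the space of embeddings of $\A_0$ into $\K$. The map $g \mapsto \varphi(g^{-1}\,\cdot\,)$ extends to a $1$-Lipschitz map $\alpha \mapsto \varphi_\alpha$ from $\Omega$ to $C(M)$, with $\varphi_{g\alpha}(y) = \varphi_\alpha(g^{-1}y)$. Choose $\delta > 0$ and a sequence $(\alpha_j)$ in $\Omega$ such that $\lVert \varphi_{\alpha_j} - \varphi_{\alpha_k} \rVert \geqslant \delta$ for $j \neq k$.

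The group $G$ acts isometrically on $\Omega^2$, with the maximum metric. The metric space of orbit closures is complete, because $\Omega$ is. It is also totally bounded. Indeed, let $\iota \in \Omega$ be the inclusion, let $V$ be the $d_{\A_0}$-ball of radius $\eta$ around $1$, and write $G = VFV$. Then the orbit of every pair $(g\iota,g'\iota)$ comes within $\eta$ of some $(\iota,h\iota)$ with $h \in F$.

By Ramsey's theorem, there are infinite sets $J_1 \supseteq J_2 \supseteq ...$ such that the orbit closures of the pairs $(\alpha_j,\alpha_k)$, for $j < k$ in $J_l$, form a set of diameter at most $1/l$. By completeness, there is $(\alpha,\beta) \in \Omega^2$ whose orbit closure is within $1/l$ of all of them, for every $l$. In particular, $\lVert \varphi_\alpha - \varphi_\beta \rVert \geqslant \delta$.

Put $D = \frac12 \lvert \varphi_\alpha - \varphi_\beta \rvert$ and $A = \alpha(A_0) \cup \beta(A_0)$. The function
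$$f(g) = D(g^{-1}x) = \tfrac12 \lvert \varphi_{g\alpha}(x) - \varphi_{g\beta}(x) \rvert$$
belongs to $\Lambda_{d_\A}$. By minimality, there is a finite $E \subseteq G$ such that $\max_{e \in E} D(e^{-1}y) > \delta/4$ for all $y \in M$. Put $\eps = \delta/(8\lvert E \rvert)$. After passing to a subsequence, we may choose, for $j < k$, an element $h_{jk} \in G$ that sends $(\alpha,\beta)$ to within $\eps/2$ of $(\alpha_j,\alpha_k)$. Let
$$F_q = E \cup \{ h_{jk} : 1 \leqslant j < k \leqslant q \}.$$

Consider $\nu = \sum_{i=1}^n \lambda_i \delta_{g_i}$ with $\lceil 1/\eps \rceil^n < q$, and put $y_i = g_i^{-1}x$. On the one hand,
$$\sum_{e \in E} f(\nu e) = \sum_{i=1}^n \lambda_i \sum_{e \in E} D(e^{-1}y_i) > \delta/4,$$
so $f(\nu e) > 2\eps$ for some $e \in E$. On the other hand, by the pigeonhole principle, there are $j < k \leqslant q$ such that $\lvert \varphi_{\alpha_j}(y_i) - \varphi_{\alpha_k}(y_i) \rvert \leqslant \eps$ for all $i$. Then
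$$f(g_i h_{jk}) = \tfrac12 \lvert \varphi_{h_{jk}\alpha}(y_i) - \varphi_{h_{jk}\beta}(y_i) \rvert \leqslant \eps$$
for all $i$, so $f(\nu h_{jk}) \leqslant \eps$. Hence $n_{d_\A}(F_q,\eps) \geqslant \log q / \log \lceil 1/\eps \rceil$. The set $B = \bigcup_{h \in F_q} h(A)$ has at most $\lvert A \rvert (\lvert E \rvert + q^2)$ points, and lemma \ref{dictionary} gives the result.
\end{proof}

For the integers, a random periodic coloring does the job, much as random matrices do in \cite{Al}.

\begin{proof}[Proof of theorem \ref{sharp} $(1)$]
Put $n = \lfloor \eps^{-2}\log m / 1600 \rfloor$. We may assume that $n \geqslant 1$, and we show that $n$ atoms do not suffice. Put $s = \lceil 128\eps^2 n \rceil$. For large $m$, we have $s \leqslant n \leqslant m^{1/5}$ and $11^s \leqslant 11m^{1/5}$. Let $\xi : \Z/m\Z \to \{-1,1\}$ be uniformly random, and view $f = (1+\xi)/2$ as a periodic element of $\Lambda_d$.

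Fix distinct residues $g_1,...,g_n$ and a probability vector $(\lambda_i)$. We claim that $\sum_i \lambda_i \xi(g_i) \geqslant 4\eps$ with probability at least $11^{-s}$. Split the indices into $s$ blocks of size at most $2n/s$. Let $S_b$ be the partial sum over block $b$, and let $\sigma_b^2$ be its variance. We have $\mathbb E S_b^4 \leqslant 3\sigma_b^4$. By the Paley--Zygmund inequality and symmetry, $S_b \geqslant \sigma_b/2$ with probability at least $3/32 > 1/11$. The Cauchy--Schwarz inequality gives $\sum_b \sigma_b \geqslant \sqrt{s/(2n)} \geqslant 8\eps$. As the blocks are independent, the claim follows.

A greedy choice yields at least $m/n^2 \geqslant m^{3/5}$ pairwise disjoint translates of $\{g_1,...,g_n\}$. So, for $\nu = \sum_i \lambda_i \delta_{g_i}$, the probability that $f(\nu h) < 1/2 + 2\eps$ for all $h$ is at most $\exp(-m^{2/5}/11)$. There are at most $m^n(m+1)^n \leqslant \exp(3m^{1/5}\log m)$ such measures whose weights are multiples of $1/m$. Moreover, the mean of $f$ is at most $1/2$ with probability at least $1/2$. For large $m$, we may thus fix $f$ of mean at most $1/2$ such that each of these measures satisfies $f(\nu h) \geqslant 1/2 + 2\eps$ for some $h$.

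Finally, let $\nu$ be any measure with at most $n$ atoms. Rounding its weights changes $f(\nu h)$ by at most $2n/m \leqslant \eps$, so $f(\nu h) \geqslant 1/2 + \eps$ for some $h$ in $\{0,...,m-1\}$. The average of $f(\nu h')$ over $h'$ in this set is the mean of $f$, so $f(\nu h') \leqslant 1/2$ for some $h'$.
\end{proof}

Slow growth comes from concentration of measure. The treatment of the middle factor below is inspired by the global form of Dvoretzky's theorem \cite{BLM}.

\begin{proof}[Proof of theorem \ref{sharp} $(2)$]
Choose positive integers $N_j$ such that $N_{j+1} \geqslant 2N_j$ and
$$\psi(m) \geqslant j \, 2^{N_1 + ... + N_{j-1}} \quad \text{for all } m \geqslant N_j.$$
Let $H_j = (\Z/2\Z)^{N_j}$, with the Hamming metric $d_j$ normalized to have diameter $1$. Let $G$ be the group of all $g \in \prod_j H_j$ such that $d_j(g_j,0) \to 0$, with the metric $d = \sup_j d_j$. It is an abelian Polish group, in which the finitely supported elements are dense.

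The group $G$ is not compact, as it contains an infinite $1$-separated set. It acts freely on the compact group $\prod_j H_j$, so it has no nontrivial extremely amenable subgroup. By theorem \ref{bounded}, $\sup_F n_d(F,\eps) = \infty$ for some $\eps$.

Now fix $\eps$, and put $\eta = \eps/7$ and $r = \lceil \eta^{-2} \rceil$. Let $f \in \Lambda_d$ and let $F$ have $m$ elements, with $m$ large. Let $J$ be the largest index such that $N_J \leqslant m$. We may assume that $J \geqslant r$. Moving the elements of $F$ by at most $\eta$, we bring them into $Q \times H_J \times T$, where $Q = \prod_{j < J} H_j$ and $T = \prod_{J < j \leqslant l} H_j$ for some $l > J$. Let $f_1(y,\tau)$ be the average of $f(q,y,\tau)$ over $q \in Q$. Let $f_2(y)$ be the average of $f_1(y,\tau)$ over $\tau \in T$, and let $c$ be the average of $f_2$. Changing one coordinate in $H_j$ changes these functions by at most $1/N_j$.

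Choose $y_1,...,y_r$ in $H_J$ independently and uniformly. For a given $y \in H_J$, McDiarmid's inequality shows that
$$\left\lvert \frac1r \sum_{i=1}^r f_2(y_i + y) - c \right\rvert < \eta$$
except with probability at most $2e^{-2\eta^2 r N_J} \leqslant 2e^{-2N_J} < 2^{-N_J}$. So we may fix $y_1,...,y_r$ that satisfy this inequality for all $y$.

Next, choose $\tau \in T$ uniformly. We have $\sum_{j > J} 1/N_j < 2/m$. So, for given $i$ and a given element $(q',y,\tau')$ of the modified set $F$,
$$\lvert f_1(y_i + y, \tau + \tau') - f_2(y_i + y) \rvert < \eta$$
except with probability at most $2e^{-\eta^2 m}$. Since $2rme^{-\eta^2 m} < 1$ for large $m$, some $\tau$ satisfies all these inequalities.

Let $\nu$ be the average of the Dirac measures at the points $(q,y_i,\tau)$, for $q \in Q$ and $i \leqslant r$. For every $h$ in the original set $F$, we have $\lvert f(\nu h) - c \rvert < 3\eta$. Hence $n_d(F,\eps) \leqslant r \lvert Q \rvert \leqslant \psi(m)$.
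\end{proof}

\section{Concluding remarks}

In theorem \ref{main} $(2)$, the bound on the number of copies is uniform over all colorings of $\emb{A}{K}$. One could allow it to depend on the coloring, though still not on $\B$. For Roelcke precompact groups, this makes no difference, because the proof of theorem \ref{main} $(3)$ uses a single coloring. We have not been able to decide whether the same is true of all Polish groups: step 1 of the proof of theorem \ref{bounded} produces a different coloring for each $n$.

Theorem \ref{sharp} shows that, beyond the Roelcke precompact case, the growth of $n_d(F,\eps)$ distinguishes between amenable groups that are not almost extremely amenable. It would be interesting to have a dynamical description of those for which it is logarithmic.

\end{document}
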